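\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\bf E}\,}
\newcommand{\PP}{{\bf P}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\rel}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Distribution of Optimal Patterns in Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be a uniformly random labeled tree with $n$ nodes, and let $F$ be the optimal value, or the logarithm of the number of solutions, of any problem definable in monadic second-order logic that is solvable on almost all trees. It is shown that $F(T_n)/n$ tends to a constant $\mu$, and that fluctuations larger than $n^{1/2+o(1)}$ have an exact exponent, which is either $2/3$ or is given by an explicit equation in Gamma functions. On scales of at least $\sqrt n$, the only centered limit laws are the normal law and a $3/2$-stable law. In particular, $F$ is asymptotically normal whenever its mean is $\mu n+o(\sqrt n)$ and its variance is $O(n)$. All cases occur. For instance, the size of the largest subtree of maximum degree three has a stable limit.
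\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the fluctuations of parameters of a uniformly random unrooted labeled tree $T_n$ with $n$ nodes. Chyzak, Drmota, Klausner, and Kok \cite{CDKK} proved that the number of occurrences of a fixed pattern in $T_n$ is asymptotically normal, with mean and variance proportional to $n$. They sort planted trees into finitely many classes and obtain a strongly connected system of equations. Many other parameters can be evaluated by a recursion with finitely many states, and one would like to know how far the Gaussian law extends among them, and what replaces it when it fails.

We study this question for all optimization and counting problems of monadic second-order (MSO) logic. In this logic one may speak of incidence and quantify over nodes, edges, and sets of these. Let $\phi(X_1,\dots,X_k)$ be a formula with free set variables. A choice of $X=(X_1,\dots,X_k)$ colors every node and edge by an element of $\{0,1\}^k$. We fix a real weight for each color of nodes and of edges, and write $w(X)$ for the total weight. A \emph{definable parameter} is one of the functions
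\[
F(T)=\max\{w(X): T\models\phi(X)\}\qquad\text{or}\qquad
F(T)=\log\sum_{X:\,T\models\phi(X)}e^{w(X)}.
\]
Examples are the pattern counts of \cite{CDKK}, the independence number, the diameter, the logarithm of the number of matchings, and the size of the largest subtree avoiding a given pattern or minor. Minimization corresponds to negative weights. By McColm's zero--one law \cite{McC}, the probability that $T_n$ has a solution $X$ tends to $0$ or $1$. We always assume the second case, and moments of $F(T_n)$ are conditional on the existence of a solution.

For $0<p<1$ let $\beta(p)$ be the unique $\beta\in(\frac12,1)$ with
\begin{equation}\label{eq:beta}
p\,H(\beta)=1,\qquad\text{where}\qquad H(\beta)=1-\frac{\Gamma(1-\beta)^2}{\Gamma(1-2\beta)},
\end{equation}
and set $\alpha(p)=1/(2\beta(p))$. Our main results are the following two theorems.

\begin{theorem}\label{Th1}
For every definable parameter $F$ there are constants $\mu$ and $\theta\in[\frac12,1)$ such that, for all $\eps>0$,
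\[
\PP\bigl(|F(T_n)-\mu n|\le n^{\theta+\eps}\bigr)\to1
\]
and, if $\theta>\frac12$,
\[
\liminf_{n\to\infty}\PP\bigl(F(T_n)-\mu n\ge n^{\theta-\eps}\bigr)>0 .
\]
The exponent $\theta$ equals $\frac12$, $\frac23$, or $\alpha(p)$, where $p$ is one of the finitely many branching probabilities \eqref{eq:p}. These depend only on the formula $\phi$. They can be computed to any precision, and so can $\mu$ if the weights are rational.
\end{theorem}

\begin{theorem}\label{Th2}
For every definable parameter $F$ there are a constant $\sigma$, a scale $a_n$, and a random variable $Z$ of one of the three types
\begin{enumerate}
\item[(i)] $a_n=\sqrt n$, $Z$ is standard normal, and $\sigma\ge0$,
\item[(ii)] $a_n=\sqrt{n\log n}$, $Z$ is standard normal, and $\sigma>0$,
\item[(iii)] $a_n=n^{2/3}$, $Z$ is $\frac32$-stable with mean zero and no positive jumps, and $\sigma>0$,
\end{enumerate}
such that $F(T_n)\ge\mu n+a_nZ_n$ with probability tending to $1$, for some random variables $Z_n$ that converge in law to $\sigma Z$. Furthermore:
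\begin{enumerate}
\item[(a)] If $b_n\ge\sqrt n$ and $(F(T_n)-\mu n)/b_n$ converges in law, along a subsequence, to a limit with mean zero, then this limit is a non-negative multiple of $Z$.
\item[(b)] If $\E F(T_n)=\mu n+o(\sqrt n)$ and ${\bf Var}\,F(T_n)=O(n)$, then $F$ is of type {\rm(i)} and $(F(T_n)-\mu n)/\sqrt n$ converges to the normal law with mean zero and variance $\sigma^2$.
\end{enumerate}
\end{theorem}

As in \cite{CDKK}, a normal law may have variance zero. Neither theorem assumes locality or strong connectivity. All the cases they list occur for simple problems.

\begin{theorem}\label{Th3}
{\rm(a)} Let $\Delta\ge3$ and let $F(T)$ be the size of the largest subtree of $T$ with maximum degree at most $\Delta$. Then $(F(T_n)-\mu n)/a_n\to\sigma Z$ in law with $\mu,\sigma>0$. The type is {\rm(iii)} for $\Delta=3$, {\rm(ii)} for $\Delta=4$, and {\rm(i)} for $\Delta\ge5$.

{\rm(b)} Let $D\subset\{3,4,\dots\}$ be finite and non-empty, and let $F(T)$ be the size of the largest subtree that branches only at nodes whose degree in $T$ lies in $D$. Then $\mu=0$ and $\theta=\alpha(p)$ with $p=\sum_{k\in D}1/(e\,(k-3)!)$.
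\end{theorem}

The exponents in (b) come arbitrarily close to $\frac12$ and to $1$. So no single error term $n^{1-\delta}$ is valid for all definable parameters.

\medskip

General central limit theorems for additive parameters are due to Wagner \cite{Wag} and Janson \cite{Jan} for small or local toll functions, and to Ralaivaosaona, \v Sileikis, and Wagner \cite{RSW} for almost local ones. Isaev, Southwell, and Zhukovskii \cite{ISZ} treated parameters that are stable under local perturbations, including the patterns with unconstrained nodes left open in \cite{CDKK}; see also \cite{RR}. These criteria need some form of smallness or locality, which definable parameters may lack. Non-normal limits are known for toll functions that grow with the size \cite{FJ}. On the logical side, Woods \cite{Woo} and McColm \cite{McC} determined the limiting probabilities of MSO sentences, and Arnborg, Lagergren, and Seese \cite{ALS} showed how to evaluate definable parameters by dynamic programming. For random max-plus products along a line, Merlet \cite{Mer} proved a central limit theorem under a memory loss condition. We know of no earlier law of large numbers that covers all definable parameters.

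The function $\alpha(p)$ was discovered by Adhikari, Borga, Budzinski, Da Silva, and S\'enizergues \cite{ABBDS} as the exponent for longest increasing subsequences in Brownian separable permutons. (Their equation becomes \eqref{eq:beta} by the duplication formula.) Their model is one particular recursion on signed binary trees, for which they also prove a scaling limit. We find the exponent by a comparison argument that allows for signed errors and for several interacting recursions.

\medskip

The paper is organized as follows. In Section~\ref{sec:example} we look at the examples of Theorem~\ref{Th3} and extract the notion of a track system. In Section~\ref{sec:mso} we reduce every definable parameter to such a system. Section~\ref{sec:asymp} contains the asymptotic analysis and the proofs of Theorems~\ref{Th1} and~\ref{Th2}, and Section~\ref{sec:ext} returns to the examples. The longer estimates are collected in two appendices.

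\section{Planted Trees and Largest Subtrees}\label{sec:example}

From now on $t$ denotes a planted plane tree, $|t|$ its number of nodes, and $\circ$ the tree with one node. Let $\tau$ be a Galton--Watson tree with Poisson offspring of mean $1$, and let $R_n$ be $\tau$ conditioned on $|\tau|=n$. As an unrooted unlabeled tree, $R_n$ has the same law as $T_n$. The numbers
\[
q_n=n\,\PP(|\tau|=n)=\frac{n^ne^{-n}}{n!}\sim(2\pi n)^{-1/2}\qquad(n\ge1)
\]
decrease, and $\PP(|\tau|>x)\sim cx^{-1/2}$. We put $q_n=0$ for $n\le0$. The letters $c$ and $C$ denote positive constants that may change from line to line, and ``whp'' means with probability tending to $1$.

A \emph{hole} is an empty place for a subtree. It counts in the out-degree of its parent but not in the size. If $P$ is a tree with holes, then $P[t_1,\dots,t_d]$ is the result of filling them, and $\pr(P)$ is the product of $1/(e\cdot\text{out-degree}!)$ over the nodes of $P$. Thus $\PP(\tau=t)=\pr(t)$. A tree with one hole is a \emph{context}, and contexts are multiplied by substitution.

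We begin with an example. Fix integers $k_d\ge1$. Let $V_1(t)$ be the size of the largest subtree of $t$ that contains the root and in which each node of out-degree $d$ in $t$ keeps at most $k_d$ children. With $V_0=0$, a tree $t$ with branches $t_1,\dots,t_d$ satisfies
\begin{equation}\label{eq:example}
V_1(t)=1+\max\Bigl\{\sum_h V_{j_h}(t_h):\ j_h\in\{0,1\},\ \sum_h j_h\le k_d\Bigr\}.
\end{equation}
The index can only decrease away from the root. The index $1$ can be passed to any single branch, but not always to several at once. We will see that the fluctuations depend on how many branches it takes to create a conflict. The following definition keeps these features.

A \emph{block decomposition} is a family of non-empty trees with holes, called \emph{blocks}, such that every tree can be written uniquely as $b[t_1,\dots,t_d]$ with a block $b$. Then $\tau=b[\tau_1,\dots,\tau_d]$, where $b$ has law $\pr$ and the $\tau_h$ are independent copies of $\tau$. We write $B=|b|+d$ and require that $B$ has finite moments of all orders and that $\E d=1$. Since $\circ$ is a block, $\nu=\E d(d-1)$ is positive. The blocks of $\tau$ form a critical Galton--Watson tree, and ``generation'' will refer to this tree.

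A \emph{step} $K$ is a block in which all holes but one are filled with trees, its \emph{side trees}. A \emph{chain} is a product $J=K_1\cdots K_\ell$ of $\ell\ge0$ steps.

A \emph{track system} consists of a block decomposition, a finite partially ordered set $I$ of \emph{tracks}, and functions $V_i$ $(i\in I)$ with values in $[-\infty,\infty)$. They are defined on trees and on \emph{formal trees} $J[\Box_j]$, where $J$ is a chain and $\Box_j$ $(j\in I)$ is a new symbol. We require the following, where $t$, and one of the $t_h$, may be formal.
\begin{enumerate}
\item[(T1)] For each block $b$ and track $i$, a non-empty set $\Lambda_b(i)\subseteq\{j:j\le i\}^d$ is given. For each hole, some tuple in $\Lambda_b(i)$ equals $i$ at that hole.
\item[(T2)] $V_i(b[t_1,\dots,t_d])=\max\bigl\{\sum_hV_{j_h}(t_h):(j_1,\dots,j_d)\in\Lambda_b(i)\bigr\}+O(B)$.
\item[(T3)] $V_j(t)\le V_i(t)+O(1)$ for $j\le i$, and $V_i(\Box_j)$ is finite if and only if $j\le i$.
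\item[(T4)] $V_i(J[t])=\max_j\bigl(V_i(J[\Box_j])+V_j(t)\bigr)+O(1)$, uniformly over all chains $J$.
\end{enumerate}
By (T2), $|V_i(t)|\le C|t|$ for all ordinary trees. The recursion \eqref{eq:example} defines a track system with tracks $0<1$, single nodes as blocks, and $V_i(\Box_j)=0$ for $j\le i$.

Since $\E d=1$, the function $\pr$ is a probability on steps. The letter $K$ will denote a random step with this law. Its block is biased by $d$, and its side trees are independent copies of $\tau$. With the notation $\KK g(t)=\E g(K[t])$ we have
\begin{equation}\label{eq:spine}
\E\sum_{h}g(\tau)\,g'(\tau_h)=\E\bigl[\KK g(\tau)\,g'(\tau)\bigr].
\end{equation}

Let $S_k$ be the total size of $\tau_1,\dots,\tau_d$ after the $k-1$ largest have been omitted, and let $S_\infty=0$. Define $S_k(K)$ in the same way from the side trees of $K$. If $S_k>x$, then $k$ independent trees are larger than $x/d$. Hence, in both cases,
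\begin{equation}\label{eq:Sk}
\PP(B+S_k>x)\le Cx^{-k/2}\qquad(k<\infty).
\end{equation}
Finally, we say that a random variable $X$ has \emph{index} $\beta$ if $\PP(|X|>x)\le x^{-\beta+o(1)}$. As $B$ has all moments, this property is preserved by summation over the holes of a block and by biasing with $|b|$ or $d$.

\section{Definable Parameters of Trees}\label{sec:mso}

We use the standard translation of MSO formulas into tree automata; see \cite{CE,Woo}. In a planted tree, each edge is colored together with its lower end. There are a finite set $Q$, an integer $N$, and a surjective map assigning a \emph{state} in $Q$ to each colored planted tree, all computable from $\phi$, with two properties. First, the state of a tree is determined by the colors at its root and by the numbers of its branches in each state, where all numbers $\ge N$ are identified. Second, the state determines whether $\phi$ holds in the underlying unrooted tree. In that case the state is called \emph{accepting}.

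Let $v_q(t)$ be the maximum of $w$ (respectively $\log\sum e^w$) over the colorings of $t$ with state $q$. For a tree $P$ with $m$ holes, define $v_q(P;q_1,\dots,q_m)$ in the same way, with the states $q_h$ prescribed at the holes. Then
\begin{equation}\label{eq:compose}
v_q(P[t_1,\dots,t_m])=\max_{q_1,\dots,q_m}\Bigl(v_q(P;q_1,\dots,q_m)+\sum_hv_{q_h}(t_h)\Bigr)+O(m).
\end{equation}
(In this section the letter $q$ is used only for states.)

\subsection{Recursions for Planted Trees}

\begin{proposition}\label{Pro1} {\bf (Planted Trees)}
For every definable parameter $F$ there are a context $U$, a track system, and a set $I^*\subseteq I$ such that
\[
F(U[t])=\max_{i\in I^*}V_i(t)+O(1).
\]
The context $U$, the blocks, and the sets $I$, $I^*$, and $\Lambda_b(i)$ depend only on $\phi$.
\end{proposition}

\begin{proof}
The idea is to cut trees only below copies of a suitable context $U$. Universal subtrees are a familiar tool for zero--one laws \cite{McC,HMNT}, and so are idempotents for tropical matrices \cite{Sim}.

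\emph{The context $U$.} For a context $J$ let $\rel J$ be the relation $\{(q,q'):v_q(J;q')>-\infty\}$. Then $\rel{JJ'}=\rel J\rel{J'}$, so the relations of non-empty contexts form a finite semigroup $\mathcal S$. We recall that if $\iota$ is an idempotent in the minimal ideal of a finite semigroup $\mathcal S$, then $\iota\mathcal S\iota$ is a group with identity $\iota$ \cite{CP}.

Call $\{q:v_q(t)>-\infty\}$ the \emph{support} of $t$. Suppose that a node has at least $N|Q|$ branches with the same support. Then one more such branch does not change the states available at this node. Indeed, the new branch may repeat a state that is already used $N$ times. Conversely, among more than $N|Q|$ branches some state is used more than $N$ times, and one use can be dropped.

Let $J_0$ consist of a root with a hole and with $N|Q|$ branches of every possible support. Choose $J_1$ with $\rel{J_1}$ in the minimal ideal. Some power of $J_0J_1$ has an idempotent relation $\iota$. We obtain $U$ from this power by attaching leaves to the root until its out-degree exceeds all other out-degrees in $U$. By the previous paragraph, $\rel U=\iota$ and \emph{the support of $U[t]$ does not depend on $t$.}

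Distinct copies of $U$ in a tree have no node in common. For if two copies meet, then the root of one lies in the other, and its out-degree forces the two roots to coincide.

\emph{The blocks.} Call a node $y$ of $t$ a \emph{cut node} if removing the subtree at $y$ leaves a context of the form $JU$ with $\rel{UJU}=\iota$. Replacing the subtree at a cut node $y$ by another tree does not change the status of any node $y'$ that is not strictly below $y$. This is clear if $y'$ is $y$ or an ancestor of $y$. Otherwise, a copy of $U$ with its hole at $y'$ is disjoint from the copy above $y$, and so is not affected. If there is such a copy, the context above $y'$ contains the whole subtree $U[t']$ formed by the copy above $y$ and the subtree $t'$ at $y$. Its relation depends on $t'$ only through the support of $U[t']$, which is constant.

Consequently, removing the subtrees at the topmost cut nodes gives a unique representation $t=b[t_1,\dots,t_d]$ in which the $t_h$ are arbitrary. It remains to check the conditions on $B$ and $d$.

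The function $\pr$ is a probability on contexts whose hole has depth $\ell$. Under it, such a context is a product of $\ell$ independent contexts of depth one. Since $\iota\mathcal S\iota$ is a finite group, there is a finite list of contexts such that every $J$ satisfies $\rel{UJJ'U}=\iota$ for some $J'$ in the list. So the probability that the path to the hole meets no cut node is at most $Ce^{-c\ell}$. This probability is the expected number of nodes of $b$ at depth $\ell$. Every moment of the number of nodes of $\tau$ up to depth $\ell+1$ grows polynomially in $\ell$. By the Cauchy--Schwarz inequality, $B$ therefore has all moments. Similarly, $\E d$ is the probability that an infinite path of this kind meets a cut node, and this is $1$.

\emph{The tracks.} The relation $\iota$ is transitive, so it is a preorder on $\{q:q\,\iota\,q\}$. Let $I$ contain one element of each of its equivalence classes, and write $i\ge j$ for $i\,\iota\,j$. If $q\,\iota\,q'$, then by idempotence $q$ and $q'$ are joined by arbitrarily long $\iota$-paths, and a long path repeats a state. Hence $q\,\iota\,q'$ if and only if $q\,\iota\,j\,\iota\,q'$ for some $j\in I$. We define
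\[
V_i(t)=v_i(U[t]),
\]
where $v_q(\Box_j)$ is $0$ for $q=j$ and $-\infty$ otherwise. If $t$ is an ordinary tree with $i$ in its support, then $V_i(t)$ is finite, because $i\,\iota\,i$. As the support of $U[t]$ is constant, $V_i$ is finite on all ordinary trees. From \eqref{eq:compose} we get
\begin{equation}\label{eq:U}
v_q(U[t])=\max_{q':\,q\,\iota\,q'}v_{q'}(t)+O(1)=\max_{j\in I:\,q\,\iota\,j}V_j(t)+O(1).
\end{equation}
This gives (T3), and (T4) for the empty chain.

Now let each of the $m$ holes of $P$ be the hole of a copy of $U$. We apply \eqref{eq:compose} at the roots of these copies and insert \eqref{eq:U}. This yields
\[
V_i(P[t_1,\dots,t_m])=\max_{j_1,\dots,j_m\in I}\Bigl(v_i(UP;j_1,\dots,j_m)+\sum_hV_{j_h}(t_h)\Bigr)+O(m).
\]
For a chain this is (T4). For a block it is (T2), with $\Lambda_b(i)$ the set of tuples for which $v_i(Ub;j_1,\dots,j_d)$ is finite. Every step satisfies $\rel{UK}=\iota$, so $V_i(K[\Box_j])$ is finite if and only if $j\le i$. By (T2), it is also finite if and only if some tuple in $\Lambda_b(i)$ is $\ge j$ at the hole of $K$. This proves (T1).

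Finally, let $I^*$ consist of the $i\in I$ with $q\,\iota\,i$ for some accepting $q$. The formula for $F(U[t])$ follows from \eqref{eq:U}.
\end{proof}

\subsection{From Planted to Unrooted Trees}

\begin{proposition}\label{Pro2} {\bf (Unrooted Trees)}
There is a coupling in which, whp,
\[
F(T_n)=\max_{i\in I^*}V_i(R_{n-|U|})+O(1).
\]
\end{proposition}

\begin{proof}
Label $U[R_{n-|U|}]$ at random and forget its root and its order. The probability of obtaining $T$ is proportional to the number of directed edges of $T$ that cut off a copy of $U$, regarded as a tree rooted at the parent of its hole. This number is at most $2n$. For $T=T_n$, its ratio to $n$ tends in probability to a positive constant, by the law of large numbers for fringe subtrees \cite{Ald}. So the total variation distance from the law of $T_n$ tends to $0$, and Proposition~\ref{Pro1} applies.
\end{proof}

In particular, $I^*$ is not empty.

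\section{Asymptotic Behavior}\label{sec:asymp}

We fix a track system. We first determine the tails of the $V_i$ on the unconditioned tree $\tau$, and then pass to $R_n$. The index $\beta$ on $\tau$ will correspond to the exponent $1/(2\beta)$ on $R_n$.

\subsection{Rates and Tails}

A set of holes of $b$ \emph{carries} $i$ if some tuple in $\Lambda_b(i)$ equals $i$ on this set. Let $r=r(i)\in\{2,3,\dots,\infty\}$ be the least size, over all blocks, of a set that does not carry $i$. We call $i$ \emph{branching} if $r\ge3$. Minimal tracks have $r=\infty$. By giving $i$ to the $r-1$ largest subtrees we obtain
\begin{equation}\label{eq:toll}
-C(B+S_r)\le V_i(\tau)-\sum_hV_i(\tau_h)\le CB .
\end{equation}
For a branching track the middle term is integrable by \eqref{eq:Sk}. We define the \emph{rate} of $i$ by
\begin{equation}\label{eq:rate}
\lambda_i=\frac{\E\bigl[V_i(\tau)-\sum_hV_i(\tau_h)\bigr]}{\E|b|}\quad\text{if $i$ is branching},\qquad
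\lambda_i=\max_{j<i}\lambda_j\quad\text{otherwise}.
\end{equation}
Set $Y_i(t)=V_i(t)-\lambda_i|t|$, and let $f_i(t)=Y_i(t)-\sum_hY_i(t_h)$ be its toll. When the argument is omitted, it is $\tau$. For branching $i$ we have $\E f_i=0$ and, for all $t$,
\begin{equation}\label{eq:xi}
|f_i(K[t])|\le C\xi(K),\qquad\text{where}\quad\xi(K)=B+S_{r-1}(K).
\end{equation}

\begin{lemma}\label{L1}
If $r(i)=3$, then $Y_i$ has index $\frac34$. If $r(i)\ge4$, then $Y_i$ has index $1$.
\end{lemma}

\begin{proof}
Put $\rho=\min(r,4)/2$ and let $x$ be large. Set $\gamma=\E\max(f_i,-x)$ and $g=\max(f_i,-x)-\gamma$. By \eqref{eq:Sk}, \eqref{eq:toll}, and \eqref{eq:xi},
\[
0\le\gamma\le Cx^{1-\rho},\qquad \E g^2\le Cx^{2-\rho}\log x,\qquad \sup_t|\KK g(t)|\le C\log x .
\]
Let $X_\ell$ be the sum of $g$ over the subtrees rooted at the blocks of the first $\ell$ generations. Then $\E X_\ell=0$ and $X_{\ell+1}=g+\sum_hX_\ell(\tau_h)$. So \eqref{eq:spine} gives
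\[
\E X_{\ell+1}^2\le\E X_\ell^2+\E g^2+C\log x\cdot\E|X_\ell| .
\]
Let $L=\lfloor x^{\rho/2}\rfloor$ and $v=\max_{\ell\le L}\E X_\ell^2/\ell$. By Kolmogorov's estimate, there are more than $k$ generations with probability at most $C/k$. If there are at most $k\le\ell$ generations, then $X_\ell=X_k$. Splitting the number of generations into dyadic ranges and using the Cauchy--Schwarz inequality on each, we get $\E|X_\ell|\le C\sqrt v\log x$ for $\ell\le L$. Hence $v\le\E g^2+C\sqrt v\log^2x$, and so $v\le x^{2-\rho+o(1)}$.

If there are at most $L$ generations and no toll in them is below $-x$, then $Y_i$ equals $X_L$ plus $\gamma$ times the number of blocks. The first $L$ generations contain $L$ blocks on average. Therefore
\[
\PP(|Y_i|>2x)\le\frac CL+CLx^{-\rho}+\frac{Lv}{x^2}+\frac{\gamma L}{x}\le x^{-\rho/2+o(1)}.\qedhere
\]
\end{proof}

If $j<i$ are both branching, then $(\lambda_j-\lambda_i)|\tau|\le|Y_i|+|Y_j|+C$. The right-hand side has index $\frac34$ and $|\tau|$ does not, so $\lambda_j\le\lambda_i$. It follows that every $\lambda_i$ is the largest rate of a branching track $j\le i$. In particular, the rates are monotone on $I$.

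We call $i$ a \emph{bulk} track if $\lambda_j<\lambda_i$ for all $j<i$. Bulk tracks are branching, and for every $i$ there is a bulk track $j\le i$ of the same rate.

\begin{lemma}\label{L2}
If $j\le i$ are branching tracks of the same rate, then $Y_i-Y_j$ has index $1$.
\end{lemma}

\begin{proof}
Choose $C$ such that $X=Y_i-Y_j+C\ge0$ on all trees. The toll $g$ of $X$ satisfies $\E g=0$ and $|g|\le C(B+S_3)$. For small $s>0$ put $z=e^{-sX}$, $\varphi=\E z$, and $z_h=z(\tau_h)$. Taking expectations in $z\ge(1-sg)\prod_hz_h$, we get
\[
c(1-\varphi)^2\le\E\varphi^d-\varphi\le s\,\E\Bigl[|g|\Bigl(1-\prod_hz_h\Bigr)\Bigr].
\]
We split $|g|$ at the level $s^{-2}$. The excess has mean $O(s)$, and $\KK\min(|g|,s^{-2})\le C\log(1/s)$. By \eqref{eq:spine}, the right-hand side is at most $Cs^2+Cs\log(1/s)(1-\varphi)$. Hence $1-\varphi\le Cs\log(1/s)$, and $\PP(X>1/s)\le2(1-\varphi)$ gives the claim.
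\end{proof}

Now let $i$ be a track that is not branching. Assume that each $Y_j$ with $j<i$ is already known to have some index $\beta_j\in(\frac12,1]$. Put
\[
\beta_i^-=\min\{\beta_j:j<i,\ \lambda_j=\lambda_i\},\qquad
W=C+\max\{|Y_j|:j<i,\ \lambda_j=\lambda_i\}.
\]
Then $W$ has index $\beta_i^-$, and $Y_i\ge-W$ by (T3). An ordered pair $(h,k)$ of distinct holes of a block is \emph{free} if it carries $i$. It is \emph{lossy} if every tuple in $\Lambda_b(i)$ with $j_h=i$ has $\lambda_{j_k}<\lambda_i$. The \emph{branching probability} of $i$ is
\begin{equation}\label{eq:p}
p_i=\frac1\nu\,\E\#\{\text{free ordered pairs of holes of }b\}\in[0,1).
\end{equation}
Informally, it is the chance that $i$ can follow both directions at a fork of a large tree. We put $\beta(0)=1$.

Suppose that there is no lossy pair. Then we can give $i$ to the hole of any step $K$ and a track of rate $\lambda_i$ to its largest side tree $t'$. Therefore
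\begin{equation}\label{eq:lossless}
Y_i(K[t])\ge Y_i(t)+G(K)-N(K).
\end{equation}
Here $G(K)=Y_i(t')^+$ if the two holes in question form a free pair, and $G(K)=0$ otherwise. The term $N(K)$ is $C(B+S_2(K))$ plus the sum of $W$ over the side trees, and it has index $\beta_i^-$.

\begin{lemma}\label{L3}
$Y_i$ has index $\min(\beta_i^-,\beta(p_i))$. If some block has a lossy pair, then $Y_i$ has index $\beta_i^-$.
\end{lemma}

\begin{lemma}\label{L4}
If $Y_i$ does not have index $\beta_i^-$, then $\PP(Y_i>x)\ge x^{-\beta(p_i)-o(1)}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:tails}. Together with the previous ones they classify the tails.

\begin{proposition}\label{Pro3}
There are numbers $\beta_i\in(\frac12,1]$ such that $Y_i$ has index $\beta_i$, and $\beta_i\le\beta_j$ for some bulk track $j\le i$ of the same rate. If $\beta_i<1$, then there is a track $j\le i$ with $\lambda_j=\lambda_i$ and $\beta_j=\beta_i$ for which one of the following holds.
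\begin{enumerate}
\item[(A)] The track $j$ is a bulk track, $r(j)=3$, and $\beta_j=\frac34$.
\item[(B)] The track $j$ is not branching and has no lossy pair, $\beta_j=\beta(p_j)<\beta_j^-$, and $\PP(Y_j>x)\ge x^{-\beta_j-o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $I$. For a bulk track we take the index given by Lemma~\ref{L1}. Any other branching track inherits the index of a lower bulk track of the same rate, by Lemma~\ref{L2}. If $i$ is not branching and $Y_i$ has index $\beta_i^-$, we put $\beta_i=\beta_i^-$, which is again inherited. In the remaining case, Lemmas~\ref{L3} and~\ref{L4} show that $i$ itself satisfies (B).
\end{proof}

\subsection{Trees of Given Size}

Mark a uniformly random node of $R_n$, and write $R_n=K_1\cdots K_\ell[t^*]$, where the mark lies in the root block $b^*$ of $t^*$. Each decomposition of total size $n$ has probability
\begin{equation}\label{eq:marked}
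\pr(K_1)\cdots\pr(K_\ell)\,\pr(t^*)\,|b^*|\,/\,q_n .
\end{equation}

\begin{lemma}\label{L5}
\begin{enumerate}
\item[(a)] If $J$ is a chain of $k$ steps and $|J|<n$, then $\PP(\ell\ge k,\ K_1\cdots K_k=J)\ge\pr(J)$.
\item[(b)] For $g,g'\ge0$ we have $\E\sum_{k\le\ell}g(K_k)\le C\sqrt n\,\E g(K)$ and $\E g'(t^*)\le C\sqrt n\,\E[|b|\,g'(\tau)]$.
\item[(c)] If $g(K)$ and $g'(\tau)$ have index $\beta\le1$, then $\sum_{k\le\ell}|g(K_k)|+|g'(t^*)|\le n^{1/(2\beta)+\eps}$ whp, for every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (a) equals $\pr(J)\,q_{n-|J|}/q_n$, and the $q_n$ decrease.

Filling the hole with a marked node shows that $\sum_{|J|=m}\pr(J)\le e\,q_{m+1}$, where $J$ runs over chains. This gives the second bound in (b). The first expectation in (b) equals
\[
\sum_{J,K}\pr(J)\pr(K)\,g(K)\,q_{n-|J|-|K|}/q_n ,
\]
and $\sum_mq_{m+1}q_{n'-m}$ is bounded uniformly in $n'$.

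For (c), apply (b) and Markov's inequality to $\min(|g|,y)$ and $\min(|g'|,y)$ with $y=n^{1/(2\beta)+\eps}$.
\end{proof}

For bulk tracks we can identify the limit law. The proof is given in Appendix~\ref{app:limit}.

\begin{proposition}\label{Pro4}
Let $i$ be a bulk track. Then $Y_i(R_n)/a_n\to\sigma Z$ in law. The type, as in Theorem~\ref{Th2}, is {\rm(iii)} if $r(i)=3$, {\rm(ii)} if $r(i)=4$, and {\rm(i)} if $r(i)\ge5$. If $\sigma=0$, then $|Y_i(t)|\le C|t|^{1/100}$ for all trees $t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Put $\theta_i=1/(2\beta_i)<1$. We first show that, whp,
\begin{equation}\label{eq:upper}
|Y_i(R_n)|\le n^{\theta_i+\eps}.
\end{equation}
The value $Y_i(R_n)$ is the sum of $Y_i(t^*)$, of the values of $Y_i$ on the side trees of $K_1,\dots,K_\ell$, and of $\ell$ tolls. Each toll is at most $CB$, so the upper bound follows from Lemma~\ref{L5}(c). For a bulk track the lower bound follows in the same way, by \eqref{eq:xi}. In general we use $Y_i\ge Y_j-C$, where $j$ is the bulk track from Proposition~\ref{Pro3}.

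Next, let $j$ be as in (A) or (B). We claim that $Y_j(R_n)\ge n^{\theta_j-\eps}$ with probability bounded away from $0$. In case (A) this follows from Proposition~\ref{Pro4}. In case (B) we iterate \eqref{eq:lossless}:
\[
Y_j(R_n)\ge\sum_{k\le\ell}G(K_k)-\sum_{k\le\ell}N(K_k)-W(t^*).
\]
Since $\beta_j^->\beta_j$, Lemma~\ref{L5}(c) shows that, for small $\eps$, the subtracted terms add up to at most $n^{\theta_j-\eps}$ whp. By considering one block with a free pair, we see that $\PP(G(K)>x)\ge x^{-\beta_j-o(1)}$. Now take $\lfloor n^{1/2-\eps/4}\rfloor$ independent steps. Whp their total size is less than $n$, and one of them has $G>2n^{\theta_j-\eps}$. By Lemma~\ref{L5}(a), such a step also occurs whp among $K_1,\dots,K_\ell$. This proves the claim.

Let $\mu=\max_{i\in I^*}\lambda_i$, and let $\theta$ be the largest $\theta_i$ with $i\in I^*$ and $\lambda_i=\mu$. By \eqref{eq:upper}, tracks of smaller rate whp do not attain the maximum in Proposition~\ref{Pro2}. The two estimates of the theorem and the list of exponents now follow from \eqref{eq:upper}, the claim, (T3), and Proposition~\ref{Pro3}.

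Finally, the construction in Proposition~\ref{Pro1} is effective. The existence of a block with a pair of holes that does not carry $i$ is an MSO satisfiability problem on finite plane trees, so it is decidable \cite{CE}. We can therefore list the branching tracks. The expectations in \eqref{eq:rate} and \eqref{eq:p} are series with computable terms. Their tails are bounded explicitly by \eqref{eq:Sk}, \eqref{eq:toll}, and the moment bounds for $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Choose $i\in I^*$ with $\lambda_i=\mu$ and a bulk track $j\le i$ of the same rate. By Proposition~\ref{Pro2}, $F(T_n)\ge\mu n+Y_j(R_{n-|U|})-C$ whp. So the first assertion follows from Proposition~\ref{Pro4}.

For (a), pass to a subsequence on which $a_n/b_n\to\rho\in[0,\infty]$. If $\rho=\infty$, then the type is (ii) or (iii), so $\PP(\sigma Z>0)>0$, and this contradicts tightness. Hence $\rho$ is finite, and the limit stochastically dominates $\rho\sigma Z$. Both have mean zero, so their laws are equal.

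In (b), the sequence $(F(T_n)-\mu n)/\sqrt n$ is bounded in $L^2$ and its mean tends to $0$. So it is tight, and all its limit points have mean zero. The argument for (a), with $b_n=\sqrt n$, shows that the type is (i) and that every limit point equals $\sigma Z$.
\end{proof}

\section{Examples and Extensions}\label{sec:ext}

\subsection{Restricted Branching}\label{sec:restricted}

We prove Theorem~\ref{Th3}(b). In \eqref{eq:example} take $k_d=d$ if $d+1\in D$, and $k_d=1$ otherwise. The value of $V_1$ on a tree is at least its value on any fringe subtree. By deleting the top node of an optimal subtree, we see that $F$ and $V_1$ differ at most by a constant factor.

Track $1$ is not branching, both rates are $0$, and no pair is lossy. Further, $\beta_1^-=1$ and
\[
p_1=\sum_{d+1\in D}\frac{d(d-1)}{e\,d!}=p .
\]
By the remark at the end of Appendix~\ref{app:tails}, track $1$ satisfies (B). So the proof of Theorem~\ref{Th1} gives $\theta=\alpha(p)$. For $D=\{3\}$ the exponent is $\alpha(1/e)\approx0.75$.

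\subsection{Subtrees of Bounded Degree}

We prove Theorem~\ref{Th3}(a). Take $k_d=\Delta-1$, so that $r(1)=\Delta$. If $\lambda_1$ were $0$, then $V_1$ would have index $1$ by Lemma~\ref{L2}. This is impossible, since $V_1$ dominates the function of Section~\ref{sec:restricted} for $D=\{3\}$. So $1$ is a bulk track and Proposition~\ref{Pro4} applies. On stars $|Y_1|$ grows linearly, so $\sigma>0$.

It remains to compare $F$ with $V_1$ on $R_n$. Clearly $F\ge V_1$. Let $y$ be the top node of an optimal subtree for $F$. We drop one branch at $y$ if necessary, and add the path to the root. This shows that $F-V_1$ is at most the size of the $\Delta$-th largest branch at $y$.

Whp the fringe subtree at $y$ has at least $\lambda_1n/2$ nodes. A fringe subtree of this size contains the marked node with probability at least $\lambda_1/2$. By Lemma~\ref{L5}(b) and \eqref{eq:Sk}, the expected number of such subtrees whose $\Delta$-th largest branch exceeds $x$ is $O(\sqrt n\,x^{-(\Delta-1)/2})$. So $(F-V_1)/n^{1/(\Delta-1)}$ is tight, and $n^{1/(\Delta-1)}=o(a_n)$. This completes the proof of Theorem~\ref{Th3}.

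\subsection{Fixed Patterns}

Suppose that $|F(T)-F(T')-F(T'')|\le C$ whenever the deletion of an edge splits $T$ into $T'$ and $T''$. Then $F$ is a system with one track and with single nodes as blocks, and it has $r=\infty$. The pattern counts of \cite{CDKK} are of this kind, so their asymptotic normality is the simplest case of Proposition~\ref{Pro4}.

\subsection{Limit Laws That Are Not Centered}

Theorem~\ref{Th2} describes only the limit laws with mean zero. Others exist, for example for the diameter. We have not shown that every definable parameter has a limit law. In particular, for $\theta=\alpha(p)$ we obtain the exponent but no scaling limit as in \cite{ABBDS}. Our results also say nothing about scales below $\sqrt n$.

\appendix

\section{Proof of Lemmas~\ref{L3} and~\ref{L4}}\label{app:tails}

We compare the law of $Y_i$ with Pareto laws. The function $H$ in \eqref{eq:beta} enters through the identity
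\[
H(\beta)=\beta\int_0^1y^{-\beta-1}\bigl((1-y)^{-\beta}-1\bigr)\,dy
=\beta^2\iint_{\substack{0<y,y'\le1\\ y+y'>1}}(yy')^{-\beta-1}\,dy\,dy',
\]
which follows from Euler's Beta integral. It shows that $H$ increases continuously from $H(\frac12)=1$ to $\infty$ on $[\frac12,1)$. We write $p=p_i$ and $\beta^-=\beta_i^-$. First we dispose of the tracks of smaller rate.

\begin{lemma}\label{L6}
If $Y_j$ has an index greater than $\frac12$, then $(Y_j-\delta|\tau|)^+$ has all moments, for every $\delta>0$.
\end{lemma}

\begin{proof}
Let $g=f_j$ if $|\tau|\le M$ and $g=CB$ otherwise, so that $f_j\le g$. By \eqref{eq:spine}, with $K$ independent of $\tau$,
\[
\E[f_j;\,|\tau|\le M]=\E\bigl[Y_j(\tau);\ |\tau|\le M<|\tau|+|K|\bigr].
\]
We have $\PP(|K|>y)\le C(1+y)^{-1/2}$. So the range $|\tau|\le(1-\eta)M$ contributes at most $C(\eta M)^{-1/2}\,\E\min(|Y_j|,CM)$, which tends to $0$ as $M\to\infty$. The remaining range contributes $O(\sqrt\eta)$, since there $|Y_j|\le CM$ and each size has probability $O(M^{-3/2})$. We can therefore fix $M$ such that $\E(g-\delta|b|)<0$.

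In depth-first order, the blocks of $\tau$ form an initial segment of an i.i.d.\ sequence, and the value of $g-\delta|b|$ at a block is a function of $M+1$ consecutive terms. Splitting the positions modulo $M+1$, we bound $Y_j-\delta|\tau|$ by a sum of $M+1$ suprema of random walks. The increments of these walks have negative mean and all moments. By a theorem of Kiefer and Wolfowitz \cite{KW}, the suprema then have all moments.
\end{proof}

Thus $W'(t)=W(t)+\max_{j<i}(V_j(t)-\lambda_i|t|)^+$ has index $\beta^-$.

\begin{proof}[Proof of Lemma~\ref{L3}]
Suppose we know that $\PP(Y_i>x)\le C_0x^{-\beta_0}$ for all $x>0$, and let $\frac12\le\beta_0<\beta<\beta^-$. We show that $\PP(Y_i>x)=O(x^{-\beta})$ in each of the following cases:
\begin{enumerate}
\item $pH(\beta)<1$;
\item there is a lossy pair and $\beta_0>\frac12$.
\end{enumerate}
This implies the lemma. Indeed, $Y_i\ge-W$, the value $\beta_0=\frac12$ is always admissible, and case (1) provides an admissible $\beta_0>\frac12$ because $p<1$.

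Let $Y^{(L)}$ equal $Y_i^+$ on trees with at most $L$ generations, and $0$ on other trees. We prove by induction on $L$ that, for a large constant $\kappa$,
\[
\PP(Y^{(L)}>x)\le u:=\kappa x^{-\beta}\qquad\text{for all }x>0.
\]
The case $L=0$ is trivial. In the induction step we need only consider $x$ with $u<C_0x^{-\beta_0}$. In this range $x\to\infty$ and $u\to0$ as $\kappa\to\infty$. The $o$-terms below refer to this limit and are uniform in $L$ and $x$. Note that $u\ge x^{-\beta}$.

By the induction hypothesis, there are i.i.d.\ pairs $(\tau_h,X_h)$, independent of $b$, with $X_h\ge Y^{(L)}(\tau_h)$ and $\PP(X_h>y)=\min(1,\kappa y^{-\beta})$. By (T2) and (T3),
\begin{equation}\label{eq:dom}
Y^{(L+1)}\le CB+\max_{A\text{ carries }i}\Bigl(\sum_{h\in A}X_h+\sum_{h\notin A}\min\bigl(X_h,W'(\tau_h)\bigr)\Bigr).
\end{equation}
Fix $\eta\in(0,\frac16)$. We split the event $Y^{(L+1)}>x$ into three parts according to $X^*=\max_hX_h$. For the first part we use
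\[
\PP(X^*>x)=u-\tfrac\nu2u^2+O(u^3).
\]

Second, let $X^*=X_h\in((1-3\eta)x,x]$. On this interval the density of $X_h$ is at most $Cu/x$, and $X_h$ must exceed $x-CB-\sum_{k\ne h}X_k$. Since $\E\min(X_k,3\eta x)\le C\eta^{1-\beta}xu$, this part has probability at most $C\eta^{1-\beta}u^2+o(u^2)$.

Third, let $X^*\le(1-3\eta)x$. Call $h$ \emph{big} if $X_h>\eta x/B$. The holes that are not big contribute at most $\eta x$ to \eqref{eq:dom}. Each of the following events has probability $o(u^2)$: that $CB>\eta x$; that three holes are big; that some $h$ is big and $W'(\tau_k)>\eta x$ for some $k\ne h$. (For the last one we use $\beta<\beta^-$.) Outside these events, the right-hand side of \eqref{eq:dom} exceeds $x$ only if some free pair satisfies
\[
X_h,X_k\le(1-2\eta)x<X_h+X_k .
\]
This has probability at most $\frac\nu2\,pH(\beta)(1-2\eta)^{-2\beta}u^2$. Altogether,
\begin{equation}\label{eq:super}
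\PP(Y^{(L+1)}>x)\le u+\tfrac\nu2u^2\bigl(pH(\beta)(1-2\eta)^{-2\beta}-1+C\eta^{1-\beta}+o(1)\bigr).
\end{equation}
In case (1) this is at most $u$ if $\eta$ is small and $\kappa$ is large.

In case (2), fix a block $b$ with a lossy pair $(h,k)$. Consider the event that the root block is $b$ and that
\begin{gather*}
x<X_h\le2x,\qquad W'(\tau_h)\le x/4,\qquad X_l\le x/(4d)\quad\text{for all }l\ne h,\\
V_j(\tau_k)-\lambda_i|\tau_k|\le-2x\quad\text{for all $j<i$ with }\lambda_j<\lambda_i .
\end{gather*}
The last condition holds if $|\tau_k|\ge Cx$ and $|Y_j(\tau_k)|\le x$ for all $j<i$. Since $u=o(x^{-1/2})$ and all $\beta_j$ exceed $\frac12$, the event has probability at least $cux^{-1/2}$. On this event $X^*>x$, but (T2) gives $Y^{(L+1)}\le x$, whether or not the hole $h$ receives $i$. So we may subtract $cux^{-1/2}$ from the right-hand side of \eqref{eq:super}. As $u^2=o(ux^{-1/2})$, the result is again at most $u$.
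\end{proof}

\begin{proof}[Proof of Lemma~\ref{L4}]
By Lemma~\ref{L3}, there is no lossy pair and $\beta(p)<\beta^-$. Write $\Psi(x)=\PP(Y_i>x)$. Since $Y_i\ge-W$, there is a $\beta'<\beta^-$ such that $\Psi(x_0)\ge x_0^{-\beta'}$ for arbitrarily large $x_0$.

Fix $\beta\in(\beta(p),\beta^-)$. Let $H_\eta$ be defined by the same double integral as $H(\beta)$, restricted to $y+y'>1+\eta$. Fix $\eta\in(0,1)$ with $pH_\eta>1$. Take a large $x_0$ as above and define $\kappa$ by $\kappa(\eta x_0)^{-\beta}=\Psi(x_0)$. It suffices to show that
\[
a:=\sup_{y\ge\eta x_0}\bigl(\kappa y^{-\beta}-\Psi(y)\bigr)\le0 .
\]

Suppose that $a>0$. The function in brackets is upper semicontinuous, tends to $0$ at infinity, and is non-positive on $[\eta x_0,x_0]$. So the supremum is attained at some $x>x_0$. With $u=\kappa x^{-\beta}$ we have
\begin{equation}\label{eq:touch}
\Psi(x)\le u,\qquad \Psi(y)-\Psi(x)\ge\kappa y^{-\beta}-u\quad\text{for all }y\ge\eta x .
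\end{equation}
We now bound $\Psi(x)$ from below by two disjoint events that both imply $Y_i>x$.

Let $N_h$ be the value of $N$ in \eqref{eq:lossless} for the step obtained from $\tau$ by removing $\tau_h$. Given $b$, it is independent of $\tau_h$. The first event is that $Y_i(\tau_h)>x+N_h$ for some $h$. By Bonferroni's inequality and \eqref{eq:touch}, its probability is at least
\[
\E\Psi(x+N(K))-\tfrac\nu2u^2\ \ge\ \Psi(x)-u\,\E\min(1,N(K)/x)-\tfrac\nu2u^2 .
\]

The second event is that some free pair $(h,k)$ satisfies
\[
Y_i(\tau_h),Y_i(\tau_k)\le x,\qquad Y_i(\tau_h)+Y_i(\tau_k)>(1+\eta)x,\qquad C\Bigl(B+\sum_{l\ne h,k}|\tau_l|\Bigr)\le\eta x .
\]
For a suitable $C$ it implies $Y_i>x$ by (T2). It also implies that $h$ and $k$ are exactly the holes $l$ with $Y_i(\tau_l)>\eta x$. Hence it is disjoint from the first event, and different unordered pairs give disjoint events.

By \eqref{eq:touch}, the law of $Y_i$ gives each interval $(y,x]$ with $y\ge\eta x$ at least as much mass as the density $\kappa\beta y^{-\beta-1}$ does. We apply this to $\tau_h$ and $\tau_k$ in turn, and find that the conditions on them have probability at least $H_\eta u^2$. For each fixed $b$, the probability of the last condition tends to $1$. So the second event has probability at least $(\frac\nu2p-o(1))H_\eta u^2$ as $x_0\to\infty$.

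Adding the two bounds and cancelling $\Psi(x)$, we obtain
\begin{equation}\label{eq:contra}
\tfrac\nu2\bigl(pH_\eta-1-o(1)\bigr)\,u\le\E\min(1,N(K)/x)\le x^{-\beta^-+o(1)} .
\end{equation}
But $u\ge\eta^\beta x^{-\max(\beta,\beta')}$. For large $x_0$ this is a contradiction.
\end{proof}

\noindent\emph{Remark.} In the example of Section~\ref{sec:restricted} we have $Y_1(K[t])\ge Y_1(t)$, so we may take $N=0$ in this proof. Then \eqref{eq:contra} is contradictory as soon as $u>0$, which only requires $\Psi(x_0)>0$. Hence the conclusion of Lemma~\ref{L4} holds there without its hypothesis.

\section{Proof of Proposition~\ref{Pro4}}\label{app:limit}

Let $i$ be a bulk track. We write $Y=Y_i$ and $f=f_i$, and fix $\eps=1/100$. For $j\le i$ put $\delta_j=\lambda_i-\lambda_j$. Then $\delta_j>0$ for $j<i$, and by Proposition~\ref{Pro3},
\begin{equation}\label{eq:gap}
V_i-V_j-\delta_j|\tau|\quad\text{has an index greater than }\tfrac12 .
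\end{equation}
We will modify the toll so that $Y(R_n)$ behaves like a sum of independent tolls.

\subsection{The Tail of the Toll}

Let $r\in\{3,4\}$. We show that
\begin{equation}\label{eq:tail}
\PP(f<-x)\sim cx^{-r/2}\qquad\text{for some }c>0.
\end{equation}
Fix the root block $b$. By (T2), $-f$ is, up to $O(B)$, the minimum of $\sum_h(V_i-V_{j_h})(\tau_h)$ over $\Lambda_b(i)$. If $f<-x$, then by \eqref{eq:toll} some $r$ subtrees have size at least $c_bx$. Let $\eta>0$. Outside an event of probability $o(x^{-r/2})$, all other subtrees have size at most $\eta x$, and the quantities \eqref{eq:gap} are at most $\eta x$ in absolute value on the $r$ large ones. Letting $\eta\to0$ we get
\[
x^{r/2}\,\PP(f<-x\mid b)\to\sum_{|A|=r}\int_{(0,\infty)^A}{\bf 1}\Bigl\{\min_{\Lambda_b(i)}\sum_{h\in A}\delta_{j_h}y_h>1\Bigr\}\prod_{h\in A}\frac{dy_h}{\sqrt{2\pi y_h^3}},
\]
because the boundary of the region lies in finitely many hyperplanes. Each integral is finite, since every set of $r-1$ holes carries $i$, so that all $y_h$ are bounded below in the region. It is positive if $A$ does not carry $i$, and this happens for some $b$ and $A$. The left-hand side is bounded by a polynomial in $B$, so \eqref{eq:tail} follows by dominated convergence.

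\subsection{A Corrected Toll}

Let $r\ge4$. Following the idea of Gordin's martingale approximation \cite{Gor}, we construct a function $\chi$ with $|\chi(t)|\le C|t|^\eps$ such that the toll $m$ of $\tilde Y=Y+\chi$ satisfies
\begin{equation}\label{eq:mart}
\KK m(t)=0\qquad\text{for all }t.
\end{equation}

For a chain $J$ let $A(J)=\max_jV_i(J[\Box_j])-V_i(J[\Box_i])$. This is the cost of bringing the track $i$ to the hole. By (T3) and (T4),
\begin{equation}\label{eq:defect}
\bigl|Y(J[t])-Y(t)-Y(J[\circ])+Y(\circ)\bigr|\le C+\min(A(J),C|t|).
\end{equation}

Let $K$ be a step, and let $\Sigma$ be the sum of $V_i$ over its side trees. Let $\Theta(K)$ be the largest value of $\min_{k<i}(V_i-V_k)^+$ on a side tree. (We put $\Theta=\infty$ if $i$ is minimal, and otherwise $\Theta=0$ if there is no side tree.) By (T1)--(T3), for all $j$ and all $k<i$,
\[
V_i(K[\Box_i])\ge\Sigma-C\xi,\qquad V_i(K[\Box_j])\le\Sigma+CB,\qquad V_k(K[\Box_j])\le\Sigma+CB-\Theta .
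\]
Inserting this into (T4) with $t=K[\Box_j]$ gives
\[
A(JK)\le\bigl(A(J)-\Theta(K)\bigr)^++C\xi(K).
\]
By \eqref{eq:gap}, $\PP(\Theta\ge a)\ge ca^{-1/2}$ for $a\ge1$. Put $\gamma=\frac32-\eps$. Then $\E\xi^\gamma<\infty$, and for $a=A(J)$ we get
\[
\E A(JK)^\gamma\le a^\gamma\,\PP(\Theta<a)+C(a^{\gamma-1}+1)\le a^\gamma-ca^{1-\eps}+C .
\]
If $J_\ell$ is a product of $\ell$ independent steps, it follows by summation that $\sum_{\ell<L}\E A(J_\ell)^{1-\eps}\le CL$.

Now let $\chi_\ell(t)=\sum_{k=1}^\ell\bigl(\KK^kf(t)-\KK^kf(\circ)\bigr)$. This is the expectation of the expression inside the absolute value in \eqref{eq:defect} for $J=J_\ell$. Hence $|\chi_\ell(t)|\le C|t|$, and the averages $L^{-1}\sum_{\ell<L}\chi_\ell(t)$ are bounded by $C|t|^\eps$. Let $\chi$ be a pointwise limit of a subsequence of these averages.

The function $\KK f+\KK\chi_\ell-\chi_{\ell+1}$ is constant. By averaging and dominated convergence, $\KK f+\KK\chi-\chi$ is constant too. Since
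\[
\KK m=\KK f+\KK\chi-\chi-\nu\,\E\chi(\tau),
\]
we obtain \eqref{eq:mart} after adding a suitable constant to $\chi$. We also note that
\begin{equation}\label{eq:m}
|m-f|\le CB|\tau|^\eps,\qquad |m(K[t])|\le\xi'(K)+C|t|^\eps,
\end{equation}
where $\xi'=C\xi+CB|K|^\eps$ has a finite moment of order $\frac54$.

For $r=3$ we simply put $\chi=0$ and $m=f$.

In all cases $\E m=0$. If $r\ge5$, then $\E m^2<\infty$ by \eqref{eq:Sk} and \eqref{eq:toll}. If $r\in\{3,4\}$, then $m$ has the left tail \eqref{eq:tail} and a negligible right tail. By the classical limit theorems \cite{GK}, the sum of $\lfloor n/\E|b|\rfloor$ independent copies of $m$, divided by $a_n$, converges to a variable $\sigma Z$ of the stated type. Writing $\E e^{\ii\omega\sigma Z}=e^{-\psi(\omega)}$, we have
\begin{equation}\label{eq:psi}
n\bigl(1-\E e^{\ii\omega m/a_n}\bigr)\to\psi(\omega)\,\E|b| .
\end{equation}
If $\sigma=0$, then $m$ vanishes on all trees, and so $Y=-\chi$. This is the last assertion of the proposition. It remains to show that $\tilde Y(R_n)/a_n\to\sigma Z$.

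\subsection{The Unconditioned Tree}

Fix $s>0$ and a real $\omega$, and put
\[
z(t)=\exp\Bigl(-\frac{s|t|}n+\frac{\ii\omega\tilde Y(t)}{a_n}\Bigr),\qquad
\zeta=\exp\Bigl(-\frac{s|b|}n+\frac{\ii\omega m}{a_n}\Bigr),\qquad\varphi=\E z(\tau).
\]
We claim that
\begin{equation}\label{eq:sqrt}
\sqrt n\,(1-\varphi)\to c_0\sqrt{s+\psi(\omega)},\qquad c_0=\sqrt{2\,\E|b|/\nu}.
\end{equation}
Lemma~\ref{L1} gives $\E|z-1|\le n^{-1/2+o(1)}$. With $z_h=z(\tau_h)$ we have $z=\zeta\prod_hz_h$. Expanding the product and using \eqref{eq:spine}, we get
\[
\varphi=\E\varphi^d+\E(\zeta-1)+\E\bigl[(\KK\zeta-1)(z-1)\bigr]+O\Bigl(\E\sum_{h<k}|\zeta-1|\,|z_h-1|\,|z_k-1|\Bigr).
\]
We show that the last two terms are $o(1/n)$.

For the first of them we have $|\KK\zeta(t)-1|\le Cn^{-3/5}|t|^{2\eps}$. If $r\ge4$, this follows from \eqref{eq:mart}, \eqref{eq:m}, and $|e^{\ii y}-1-\ii y|\le C|y|^{5/4}$. If $r=3$, it follows from \eqref{eq:xi} and $|e^{\ii y}-1|\le2|y|^{9/10}$. Splitting at $|\tau|=n^2$ gives $\E[|z-1|\,|\tau|^{2\eps}]\le n^{-1/2+4\eps+o(1)}$. So this term is $O(n^{-1.05})$.

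In the last term, the event that $B>n^{1/8}$ or $|\tau|>n^{12}$ contributes $O(n^{-2})$. Outside this event, \eqref{eq:toll}, \eqref{eq:m}, and $r\ge3$ give $|m|\le Cn^{1/4}+C\sum_{l\ne h,k}|\tau_l|$. Therefore
\[
|\zeta-1|\le Cn^{-1/4}+2\cdot{\bf 1}\Bigl\{\sum_{l\ne h,k}|\tau_l|>n^{1/4}\Bigr\}.
\]
Given $b$, the right-hand side is independent of $\tau_h$ and $\tau_k$, and its mean is $O(B^2n^{-1/8})$. So the term is at most $n^{-9/8+o(1)}$.

Now $\E\varphi^d-\varphi=(\frac\nu2+o(1))(1-\varphi)^2$, and $n(1-\E\zeta)\to(s+\psi(\omega))\,\E|b|$ by \eqref{eq:psi}. Since $1-\varphi$ has non-negative real part, \eqref{eq:sqrt} follows.

Consider $k\sim x\sqrt n$ independent copies of $\tau$. By \eqref{eq:sqrt}, $\varphi^k\to\exp(-xc_0\sqrt{s+\psi(\omega)})$. Thus
\begin{equation}\label{eq:forest}
\Bigl(\frac1n\sum_{h\le k}|\tau_h|,\ \frac1{a_n}\sum_{h\le k}\tilde Y(\tau_h)\Bigr)\to\bigl(M,\mathcal Z(M)\bigr)\quad\text{in law},
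\end{equation}
where $M$ is a positive $\frac12$-stable variable and $\mathcal Z$ is an independent L\'evy process with $\mathcal Z(1)$ distributed as $\sigma Z$.

\subsection{Conditioning on the Size}

In the decomposition $R_n=K_1\cdots K_\ell[t^*]$, call the blocks of $K_1,\dots,K_\ell$ together with $b^*$ the \emph{spine}. Then $\tilde Y(R_n)$ is the sum of the tolls $m$ along the spine and of the values of $\tilde Y$ on the trees hanging from it.

\emph{The tolls along the spine are negligible.} By Lemma~\ref{L5}(b), $\ell/\sqrt n$ is tight. The same lemma gives $|m(t^*)|\le n^{2/5}$ whp, because $m$ has index $\frac32$. If $r=3$, the sum of the other tolls is at most $n^{3/5}$ in absolute value whp, by \eqref{eq:xi} and Lemma~\ref{L5}(c).

Let $r\ge4$, and put $\hat m=m\,{\bf 1}\{|m|\le n^{1/5}\}$. For large $n$ and $|t|\le n$, \eqref{eq:m} gives
\[
|m-\hat m|(K[t])\le2\xi'\,{\bf 1}\{2\xi'>n^{1/5}\},
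\]
and the mean of the right-hand side tends to $0$. By Lemma~\ref{L5}(b), replacing $m$ by $\hat m$ changes the sum by $o(\sqrt n)$ in probability. By \eqref{eq:mart}, we also have $\KK\hat m(t)=o(1)$ uniformly for $|t|\le n$.

Let $t^{(0)}=t^*,t^{(1)},\dots,t^{(\ell)}=R_n$ be the subtrees along the spine. By \eqref{eq:marked}, they form the Markov chain with kernel $\KK$, started from the law of $\tau$ biased by $|b|$ and conditioned to reach size exactly $n$. The conditioning event has probability $q_n/\E|b|\ge cn^{-1/2}$. Without conditioning, the sums
\[
\sum_{l\le k}\bigl(\hat m(t^{(l)})-\KK\hat m(t^{(l-1)})\bigr)
\]
form a martingale with increments at most $2n^{1/5}$. By Azuma's inequality, its absolute value stays below $n^{0.49}$ for all $k\le n^{0.55}$, except with probability $O(\exp(-cn^{0.03}))$. This therefore holds whp after conditioning as well. So the tolls along the spine add up to $o(\sqrt n)$ in probability.

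\emph{The hanging trees.} Given the spine, the hanging trees are $k$ independent copies of $\tau$ conditioned on their total size $n'$. By Lemma~\ref{L5}(b), $(n-n')/\sqrt n$ and $k/\sqrt n$ are tight. So is $\sqrt n/k$, by Lemma~\ref{L5}(a). Indeed, with probability $1-O(\eta)-o(1)$, a product of $\lfloor\eta\sqrt n\rfloor$ independent steps has size less than $n$ and at least $\nu\eta\sqrt n/2$ side trees. It is thus enough to treat deterministic sequences $n'\sim n$ and $k\sim x\sqrt n$ with $0<x<\infty$.

Let $M_k$ be the total size of $k$ independent copies of $\tau$. Gnedenko's local limit theorem \cite{GK} states that $k^2\,\PP(M_k=y)-g(y/k^2)\to0$ uniformly over integers $y$. Here $g$ is a $\frac12$-stable density, which is bounded, uniformly continuous, and positive on $(0,\infty)$.

Fix $\eta\in(0,1)$ and consider $k'\sim\eta k$ of the trees. Their conditional law has density
\[
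\PP(M_{k-k'}=n'-y)\,/\,\PP(M_k=n')
\]
with respect to their unconditioned law, where $y$ is their total size. This density converges uniformly to a bounded continuous function of $y/n$. By \eqref{eq:forest}, the sum of $\tilde Y/a_n$ over these $k'$ trees converges, under the conditioning, to $\mathcal Z(M')$, where $M'\in[0,1]$ is independent of $\mathcal Z$. By exchangeability, $\E M'=\eta$.

The same holds for the other $k-k'$ trees, with $1-\eta$ in place of $\eta$. As $\eta\to0$, the first limit tends to $0$ in probability and the second tends to $\mathcal Z(1)$. Hence $\tilde Y(R_n)/a_n\to\sigma Z$ in law. Since $|\chi(R_n)|\le Cn^\eps$, this completes the proof of Proposition~\ref{Pro4}.\qed

\end{document}
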